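\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\PR}{\mathsf{P}}
\newcommand{\EX}{\mathsf{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SLE}{\mathrm{SLE}}

\title{The Crossover Scaling Function of Adsorbing\\ Self-Avoiding Rings in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A long self-avoiding ring at the adsorption threshold of an attractive wall
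is expected to make a number of contacts of the order of the square root of
its length. We determine the law of this number, and with it the crossover
scaling function of the adsorption transition, for the two dimensional
continuum ring built from $\SLE_{8/3}$ processes. Let $L$ be the natural
length of the ring and $\ell$ the Minkowski content of its contact set. Given
$L$, the ratio $\ell^2/L$ is an explicit multiple of a Gamma variable of shape
$3/4$. The proof expresses all mixed bulk and boundary Green's functions as
Coulomb gas integrals, and derives from them a non-local conservation law for
the length-weighted curve.
\end{abstract}

\section{Introduction}

A long polymer attached to an attractive wall escapes from it when the
attraction is weak and is adsorbed when it is strong. According to the scaling
theory of this transition \cite{EKB}, the partition function of $n$ monomers
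at distance $b$ from the threshold, divided by its value at the threshold,
tends to a universal function of $bn^{\phi}$. This \emph{crossover scaling
function} is the Laplace transform of the limit law of the number of contacts.
It can be computed for ideal and for directed chains. For self-avoiding
polymers in the plane, the exponent $\phi=1/2$ was predicted by conformal
invariance \cite{BEG} and by Bethe ansatz \cite{BY1}, and the threshold on the
honeycomb lattice is known rigorously \cite{BBGDG}. Fendley and Saleur
\cite{FS} conjectured a scattering description of the crossover and used it to
compute the boundary entropy. The scaling function at fixed length has been
measured in simulations \cite{JvR}, but to our knowledge no formula for it has
been given.

Schramm--Loewner evolutions (SLEs) allow the question to be posed directly in
the continuum. The self-avoiding walk is believed to converge to $\SLE_{8/3}$
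\cite{LSW-SAW}. The number of monomers then becomes the Minkowski content of
the curve \cite{LR}, and the number of contacts becomes the Minkowski content
of its intersection with the wall \cite{Zhan1}. What has been proved about
these contents concerns existence and estimates. For chordal SLE, the
multi-point Green's functions exist and are known up to constants \cite{RZ},
and exponential integrability was obtained recently \cite{Zhan2}. For the
boundary-touching variants needed here, the boundary one- and two-point
functions exist and the first is explicit \cite{Zhan1}.

In this paper we find the joint law of the length $L$ and the contact content
$\ell$ of the critically adsorbed continuum ring. Its density is
\[
\mathrm{const}\times\ell^{1/2}L^{-5/2}\exp\Big(-\frac{\ell^2}{aL}\Big),
\]
with an explicit constant $a$. The crossover scaling function is therefore a
parabolic cylinder function. The theorem concerns the continuum model. We do
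not prove that lattice polygons converge to it.

The proof has two parts. We first show that all mixed moments of the two
contents are Coulomb gas integrals. The contours are those of Felder
\cite{Felder}, and the integrals are SLE local martingales by the screening
argument of \cite{Dubedat,Kytola}. We then prove a conservation law for these
moments. Its model is the non-local charges of perturbed conformal field
theory \cite{BLZ}, in the form of perturbed defects due to Runkel
\cite{Runkel}. Runkel works with formal power series and with minimal models
free of short distance singularities, which excludes our case. The
trigonometric parametrization that comes out is familiar from boundary
Liouville and sine-Gordon theory \cite{FZZ,BPT}. Our formula is presumably
implicit in the conjectured boundary energy of the latter.

Section \ref{sec: model} defines the ring and states the main theorem, and
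Section \ref{sec: prologue} explains the argument informally. The Coulomb gas
martingales are constructed in Section \ref{sec: CG} and identified with
Green's functions in Section \ref{sec: Green}. Section \ref{sec: law} proves
the conservation law and the theorem, and Section \ref{sec: discussion} lists
consequences. Three longer computations are placed in the appendices.

\section{Adsorbed polymers as SLEs}\label{sec: model}

\subsection{The chain and its two contents}

For $x\le0$ let $\PR_x$ be the law of an $\SLE_{8/3}(-4/3)$ curve $\gamma$ in
the upper half-plane $\bH$, from $x$ to $\infty$, with force point $0$ (or
$0^+$ if $x=0$). We call $(0,\infty)$ the \emph{wall}. The curve is
continuous, simple and transient, and it touches the wall in an unbounded set
\cite{MS}. We write $g_t$ for the Loewner maps, $W_t$ for the driving
function, $V_t$ for the force point and $\sF_t$ for the filtration. We put
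$X_t=W_t-V_t\le0$. Then $|X|$ is a multiple of a Bessel process of dimension
$3/2$.

We use the following known facts.
\begin{itemize}
\item[(F1)] Chordal $\SLE_{8/3}$ carries a $4/3$-dimensional Minkowski content
measure \cite{LR}. We let $L$ be the multiple of it whose mean density, for
the curve from $x$ to $\infty$, is $(\im z)^{4/3}|z-x|^{-2}$. By local
absolute continuity, $L$ is also defined in $\bH$ for $\SLE_{8/3}(\rho)$.
\item[(F2)] Under $\PR_x$ the set $\gamma\cap(0,\infty)$ carries a
$2/3$-dimensional Minkowski content measure \cite{Zhan1}. We let $\ell$ be the
multiple of it with mean density $y^{2/3}(y-x)^{-1}$. The probability that
$\gamma$ comes within distance $r$ of $y$ is at most $C(r/y)^{1/3}$.
\item[(F3)] An $\SLE_{8/3}(\rho)$ with its force point next to its starting
point bounds a one-sided restriction sample of exponent
$(\rho+2)(3\rho+10)/32$ \cite{LSW-restriction,Werner}. For $\rho=2/3$ the
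exponent is $1$, and the curve is one side of the outer boundary of a Brownian
excursion. For $\rho=-4/3$ the exponent is $1/8$, and the curve is the upper
boundary of a Poisson cloud of Brownian excursions from the wall to itself.
\end{itemize}
Both $L$ and $\ell$ are atomless and conformally covariant, with exponents
$4/3$ and $2/3$. The same letters denote their total masses.

The value $\rho=-4/3$ is dictated by the lattice model. A conformally
invariant limit of an adsorbing walk must satisfy restriction on the side away
from the wall, so it is an $\SLE_{8/3}(\rho)$. Its contact set has the
predicted dimension $\frac43\phi=\frac23$ only for $\rho=-4/3$. The exponent
$1/8$ agrees with the Bethe ansatz value for a chain that starts at the end of
a critically adsorbing segment \cite{BY2}.

\subsection{The ring}

A ring with extreme contacts $0$ and $r$ consists of a free strand and an
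adsorbed strand that avoid each other. In the calculus of restriction
exponents, $5/8$ and $1/8$ combine to $1$. This leads to the following
definition.

\begin{definition}
Under $\PR^r$, the upper strand is an $\SLE_{8/3}(2/3)$ in $\bH$ from $0$ to
$r>0$ with force point $0^+$. Given it, the lower strand is an
$\SLE_{8/3}(-4/3)$ from $r$ to $0$ in the region between the upper strand and
$[0,r]$, with its force point on the side of $[0,r]$. The \emph{critically
adsorbed ring} with leftmost contact $0$ is the infinite measure
\[
\nu=\frac12\int_0^\infty\PR^r\,\frac{\ud r}{r^2}.
\]
\end{definition}

The next lemma reduces the ring to the chain. Let $\PR^*$ be the law of
$\SLE_{8/3}(2/3)$ from $0$ to $\infty$ with force point $0^+$.

\begin{lemma}\label{lem: Markov}
Let $\sigma$ be the exit time of the upper strand from $\{|z|<\delta\}$. On
the event that it exits, the strand stopped at $\sigma$ has the law
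$(V_\sigma-W_\sigma)^{-1}\PR^*$ under $\nu$. Given this piece, the image of
the rest of the ring under $z\mapsto1/\overline{(g_\sigma(z)-V_\sigma)}$ has
the law $\PR_x$ with $x=-1/(V_\sigma-W_\sigma)$.
\end{lemma}
\begin{proof}
By the coordinate change rules of \cite{SW}, the upper strand under $\PR^r$ is
an $\SLE_{8/3}(2/3,-4)$ towards $\infty$ with force points $0^+$ and $r$.
Before it ends, its density with respect to $\PR^*$ is
\[
r^2g_t'(r)\,(g_t(r)-W_t)^{-3/2}(g_t(r)-V_t)^{-1/2}.
\]
The integral of this against $\frac12r^{-2}\ud r$ is $(V_t-W_t)^{-1}$. By
Girsanov's theorem the strand continues after $\sigma$ as an $\SLE_{8/3}(-2)$
until it hits the wall. By \cite{SW} again, this is an $\SLE_{8/3}(-4/3)$ from
$W_\sigma$ to $V_\sigma$ with force point $\infty$, stopped at its first
contact. The lower strand is its Markovian continuation.
\end{proof}

We also need moment bounds, which are proved in Appendix \ref{app: moments}.
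The contents measured in a disc uniformizing $\bH$ are
\[
L_\circ=\int|1-iz|^{-8/3}L(\ud z),\qquad
\ell_\circ=\int|1-iy|^{-4/3}\ell(\ud y).
\]

\begin{lemma}\label{lem: moments}
\emph{(a)} Let $K$ be a compact subset of $\bH$ and $d=4/3$, or of the wall
and $d=2/3$. Let $N_r$ count the squares, respectively intervals, of a grid of
mesh $r$ that meet $K$ and are within distance $2r$ of $\gamma$. Under $\PR_x$,
every moment of $r^dN_r$ stays bounded as $r\to0$. In particular $L(K)$ and
$\ell(K)$ have all moments.

\emph{(b)} We have $\EX^1[L+\ell^2]<\infty$, and
$\sup_r\EX^r\exp(c(L_\circ+\ell_\circ))<\infty$ for some $c>0$.
\end{lemma}

\subsection{The main theorem}

Put
\[
a=\frac{\sqrt3\,\Gamma(1/3)^3}{2^{2/3}\pi^2}=2.1255\ldots
\]

\begin{theorem}\label{thm: main}
Under $\nu$ the pair $(\ell,L)$ has the law
\[
C\,\ell^{1/2}L^{-5/2}\exp\Big(-\frac{\ell^2}{aL}\Big)\,\ud\ell\,\ud L
\]
on $(0,\infty)^2$, where $0<C<\infty$. Thus $\ell^2/(aL)$ has the Gamma law of
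shape $3/4$ given $L$, and the Gamma law of shape $3/2$ given $\ell$.
\end{theorem}

\section{Prologue: rotating the wall}\label{sec: prologue}

This section is heuristic and is not used in the proofs.

Give the ring the weight $e^{b\ell-mL}$. A contact corresponds to a boundary
field of weight $1/3$, and a monomer to a bulk field of weights $(1/3,1/3)$.
Write $b=\mu+\bar\mu$, and regard the contact field as the sum of a
holomorphic and an antiholomorphic field with couplings $\mu$ and $\bar\mu$.
Both can be lifted off the wall and integrated along a ray from the origin.
They do not commute, and their commutator is the jump of the monomer field
across the ray. If $m=a|\mu|^2$, the two effects cancel and the ray can be
rotated freely.

A field of weight $1/3$ integrated along a line has spin $2/3$. A rotation by
$\pi$ therefore multiplies $\mu$ by
\[
\omega=e^{2\pi i/3}.
\]
It also turns rings with leftmost contact $0$ into rings with rightmost
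contact $0$. The free energy of the ring thus satisfies a functional equation
that relates $\mu$ to $\omega\mu$. Both values can be chosen with $b\le0$,
where the free energy is obviously analytic. Liouville's theorem then
determines it.

\section{Coulomb gas martingales}\label{sec: CG}

\subsection{Screened charges on circles}

Let $0<\lambda<1$ for the moment, put $q=e^{i\pi\lambda}$, and let $h(p)=1$ or
$h(p)=p-x$. A \emph{layer} is a complex measure on configurations of charges
$e_p=\pm1$ at points $p$ of a circle centred at $0$. For layers
$\Lambda_1,\dots,\Lambda_n$ of increasing radii define
\[
\langle\Lambda_n\cdots\Lambda_1\rangle
=\int\prod_{|p'|<|p|}(1-p'/p)^{\lambda e_pe_{p'}}\prod_ph(p)^{e_p}\,
\ud\Lambda_1\cdots\ud\Lambda_n ,
\]
with principal branches. To charges at real angles $\theta_p$ on one circle we
attach the weight
\[
\varpi=\exp\Big(i(1-\lambda)\sum_pe_p\theta_p\Big)
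\prod_{\{p,p'\}}|e^{i\theta_p}-e^{i\theta_{p'}}|^{\lambda e_pe_{p'}} .
\]
We use two kinds of neutral layers.
\begin{itemize}
\item $U(y)$ has a charge $-1$ at $y=|y|e^{i\alpha}$ and a charge $+1$ at an
angle $\theta\in(\alpha,\alpha+2\pi)$. Its measure is
$e^{-i\pi(1-\lambda)}\varpi\,\ud\theta$.
\item $S(\alpha,\beta)$, for $\alpha<\beta<\alpha+2\pi$, has charges $-1$ at
the angles $\alpha,\beta$ and charges $+1$ at angles
$\alpha<\theta<\theta'<\beta$. Its measure is
$\varpi\,\ud\theta\,\ud\theta'$.
\end{itemize}
Denote the positions of the positive charges by $w$. Up to a constant,
$K(y_1,\dots,y_N)=\langle U(y_N)\cdots U(y_1)\rangle$ equals
$\prod y_i^{\lambda-1}\int\Omega\,\ud w_1\cdots\ud w_N$, where
\begin{equation}\label{eq: Omega}
\Omega=\prod_{i<j}(y_j-y_i)^\lambda(w_j-w_i)^\lambda
\prod_{i,j}(w_j-y_i)^{-\lambda}
\prod_i\Big(\frac{y_i}{w_i}\Big)^{\lambda/2}\frac{h(w_i)}{h(y_i)}
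\end{equation}
and $w_i$ runs once around the origin from $y_i$ to $y_i$. Correlators with
layers $S$ are integrals of the same $\Omega$ over other contours. We write
$K^\infty$ and $\langle\cdots\rangle^\infty$ for the integrals with $h=1$ and
an additional factor $\sum_i(w_i-y_i)$.

\subsection{Continuation to $\lambda=4/3$}

Enclose each negative charge $y$ in a disc $D$ whose interior meets no
contours of other layers. An integral from $y$ to a point $y'\in\partial D$
equals $(q^{-2}-1)^{-1}$ times the integral around $\partial D$ from $y'$. If
both variables of a layer $S$ are in $D$, straighten the arc, substitute
$w=y+ss'(y'-y)$ and $w'=y+s'(y'-y)$, and treat $s,s'\in(0,1)$ in the same way.
Every correlator becomes a finite sum of integrals of $\Omega$ over contours
that avoid the open discs. This continues it analytically to non-integer
$\lambda$ with $\re\lambda>0$. From now on $\lambda=4/3$, except in Appendix
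\ref{app: exchange}.

The first lemma is the only place where the value $4/3$ is essential. It
reflects the twisted supersymmetry of polymers \cite{Saleur}.

\begin{lemma}\label{lem: vanishing}
If $h=1$ and $N\ge1$, then $K=0$.
\end{lemma}
\begin{proof}
The rational function
\[
R(u)=\frac{u\prod_i(u-y_i)^2}{(u-y_1)^3\prod_j(u-w_j)^2}
\]
is $O(u^{-2})$ at infinity. Let $A$ be its residue at $y_1$, and put
$R_j(u)=(u-w_j)^2R(u)$. The residue theorem gives $A=-\sum_jR_j'(w_j)$.
Comparing terms, we see that
$\partial_{w_j}\log(\Omega/A)=-\frac23R_j'(w_j)/R_j(w_j)$. Hence
\[
\Omega=-3\sum_j\partial_{w_j}\big(\Omega\,R_j(w_j)/A\big).
\]
For distinct radii and small discs, the regularized contours are disjoint and
closed. So the integral vanishes.
\end{proof}

\begin{lemma}\label{lem: K}
The functions $K$ and $K^\infty$ extend holomorphically near every
configuration of distinct points with $0<|y_1|\le\dots\le|y_N|$ and
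$h(y_i)\ne0$. With $d_i=\min(|y_i|,\min_{j\ne i}|y_i-y_j|)$ we have, for
$N\ge2$,
\begin{equation}\label{eq: K bound}
|K^\infty|\le C_N\,|y_{N-1}|\prod_i(|y_i|/d_i)^{1/3}.
\end{equation}
\end{lemma}
\begin{proof}
Let $D_j$ have centre $y_j$ and radius $d_j/4$. Make the circle of $w_i$
bypass each $D_j$, $j\ne i$, along $\partial D_j$, on the outside if $j<i$ and
on the inside if $j>i$. The loops remain nested. They may touch, which is
harmless because $\re\lambda>0$. With the contours frozen, the integral is
holomorphic in $y$.

Each contour has length $O(R)$ in any disc of radius $R$, and on it
$|w_i|\asymp|y_i|$. Hence $\int|w_i-y_j|^{-4/3}|\ud w_i|\le Cd_j^{-1/3}$. For
$h=1$, Cauchy's determinant gives
\[
|\Omega|=\prod_i|y_i/w_i|^{2/3}\,\big|\det\big((w_j-y_i)^{-1}\big)\big|^{4/3}.
\]
Expanding the determinant proves (\ref{eq: K bound}) with $|y_N|$ in place of
$|y_{N-1}|$.

As a function of $y_N$, $K^\infty$ is holomorphic in $|y_N|>|y_{N-1}|$ and
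grows at most linearly. The coefficient of $y_N$ is a multiple of
$K(y_1,\dots,y_{N-1})$ with $h=1$, which is zero. The maximum principle in
$|y_N|\ge2|y_{N-1}|$ now gives (\ref{eq: K bound}).
\end{proof}

Products of layers $U$ on the same circle are defined by this extension, with
the left factor regarded as the outer one. The following relations are proved
in Appendix \ref{app: exchange}.

\begin{lemma}\label{lem: exchange}
Let $y,y'$ lie on one circle, at angles $\alpha<\beta<\alpha+2\pi$. In any
correlator whose other layers are of type $U$,
\[
\omega\,U(y')U(y)+\bar\omega\,U(y)U(y')=-3\,S(\alpha,\beta).
\]
This combination commutes with $U(y'')$ if $y''$ lies on the same circle and
outside the arc $[\alpha,\beta]$.
\end{lemma}

The relations for $\langle\cdots\rangle^\infty$ follow by taking
$h(p)=1-p/x$ and expanding in $1/x$.

\subsection{The local martingales}

Let $I$ be a finite set of \emph{bulk points} $z\in\bH$ and \emph{wall points}
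$y>0$. Put $\Delta=2/3$ for the former and $\Delta=1/3$ for the latter. To
these points we assign the layers
\begin{equation}\label{eq: layers}
-\frac{\omega\,U(\bar z)U(z)+\bar\omega\,U(z)U(\bar z)}{c_0\,|z|^{2/3}}
\qquad\text{and}\qquad-\frac{U(y)}{2\pi\,y^{1/3}},
\end{equation}
where $c_0=3\cdot2^{1/3}\Gamma(1/3)^3=2\sqrt3\,\pi^2a$. Let $F_x(I)$ be their
correlator, ordered by radius, with $h(p)=p-x$. Define $F^\infty(I)$ likewise
from $\langle\cdots\rangle^\infty$.

By Lemma \ref{lem: exchange}, two of the layers (\ref{eq: layers}) commute
when their radii are equal. The corresponding holomorphic extensions then
agree on a set of uniqueness, so they coincide. Thus $F_x(I)$ is real analytic
in the distinct points of $I$ and in $x\le0$. By Lemma \ref{lem: vanishing},
\begin{equation}\label{eq: F infinity}
|x|F_x(I)\to F^\infty(I)\quad\text{locally uniformly as }x\to-\infty,
\end{equation}
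provided $I\neq\emptyset$. The beta integral
\[
\int_0^{2\pi}\big(2\sin\tfrac\theta2\big)^{-\lambda}e^{is(\theta-\pi)}\ud\theta
=\frac{2\pi\,\Gamma(1-\lambda)}
{\Gamma(1-\frac\lambda2+s)\,\Gamma(1-\frac\lambda2-s)}
\]
gives $F_x(y)=y^{2/3}/(y-x)$, in agreement with (F2).

Put $Z_t(z)=g_t(z)-V_t$. Until a point of $I$ is hit or swallowed, let
\[
M_t(I)=\prod_{z\in I}|g_t'(z)|^{\Delta(z)}\,F_{X_t}(Z_t(I)),
\]
and let $M_t(I)=0$ afterwards.

\begin{lemma}
Under $\PR_x$, $M_t(I)$ is a local martingale until a point of $I$ is hit or
swallowed.
\end{lemma}
\begin{proof}
The function $|x|^{-1/2}\Omega$ is the partition function of an
$\SLE_{8/3}(\underline\rho)$. The force points are $0$, the $y_i$ and the
$w_j$, with $\rho=-4/3$, $-8/3$ and $8/3$ and conformal weights $0$, $1/3$ and
$1$. It satisfies the null field equation at $x$ \cite[Lemma 5.1]{Kytola}.
Since the $w_j$ have weight $1$, their terms in the equation are total
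derivatives and disappear on integration, as in \cite{Dubedat} and
\cite[Lemma 5.3]{Kytola}. So the It\^o drift of $M_t$ is zero when $X_t<0$.
The function $F_x$ is smooth up to $x=0$, and $X$ is a semimartingale that
solves its equation without a local time term. The zero set of $X$ therefore
contributes nothing.
\end{proof}

\begin{lemma}\label{lem: limits}
Let the points of $I$ have distinct moduli. Locally uniformly in $I$ and $x$,
the following hold.

\emph{(a)} If $x<0$ and no point of $I$ has modulus $|x|$, then as $z\to x$
\[
F_x(I\cup\{z\})=(\im z)^{4/3}|z-x|^{-2}\big(F_x(I)+O(|z-x|)\big).
\]

\emph{(b)} As $y\to0$, $F_x(I\cup\{y\})=F_x(y)F_x(I)+O(y^{2/3})$.
\end{lemma}
\begin{proof}
In (b), the innermost layer is neutral, so its interaction with the others is
$1+O(y)$.

In (a), represent the layer of $z$ by $S$ and straighten its short arc to
$w=z+s(\bar z-z)$. With the other variables fixed, it contributes
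\[
\frac3{c_0}(2\im z)^{-2/3}\,\frac{\Sel[\chi(s)\chi(s')]}{\chi(0)\chi(1)},
\qquad\chi(s)=(w-x)\varphi(w).
\]
Here $\varphi$ is holomorphic and nonzero near $x$, and $\Sel$ is the
continued integral over $0<s<s'<1$ against
$(ss'(1-s)(1-s'))^{-\lambda}(s'-s)^\lambda$. Selberg's formula and the
symmetry $s\mapsto1-s$ give
\[
\Sel[1]=\Sel[s+s']=0,\qquad\Sel[ss']=-\tfrac12\Gamma(1/3)^3.
\]
A Taylor expansion of $\chi$ finishes the proof, because
$\chi'(0)^2=-4(\im z)^2\varphi(z)^2(1+O(|z-x|))$ and the other terms are
$O(|z-x|(\im z)^2)$.
\end{proof}

Finally we need a uniform bound, which is proved in Appendix \ref{app: bound}.
Let $v(z)=\dist(z,(-\infty,0])$. We call $I$ \emph{$c$-separated} if
$|z-z'|\ge c\,v(z)$ for all distinct $z,z'\in I\cup\bar I$.

\begin{lemma}\label{lem: bound}
Let $I$ be $c$-separated. Let $z_1,\dots,z_m$ be any sequence of distinct bulk
points of $I$, and put $l_j=\dist(z_j,\{x,0,z_1,\dots,z_{j-1}\})$. Then
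\[
|F_x(I)|\le C\prod_{z\in I}v(z)^{-\Delta(z)}\cdot
\min\Big(1,\min_{z\in I}\frac{|z|}{|x|}\Big)\cdot
\prod_{j=1}^m\Big(\frac{v(z_j)}{l_j}\Big)^2,
\]
where $C$ depends only on $c$ and the size of $I$.
\end{lemma}

\section{Identification with Green's functions}\label{sec: Green}

\begin{theorem}\label{thm: Green}
Under $\PR_x$, the mixed moments of $L$ and $\ell$ have the density $F_x$.
That is, let $f_1,\dots,f_k\ge0$ be continuous, with disjoint compact supports
in $\bH$ or in the wall. Let $A^j$ be the integral of $f_j$ against $L$ or
$\ell$, respectively. Then
\[
\EX_x\prod_jA^j=\int F_x(z_1,\dots,z_k)\prod_jf_j(z_j)\,\ud z_j .
\]
\end{theorem}
\begin{proof}
We use induction on $k$. Let $A^j_t$ be the part of $A^j$ collected by time
$t$. For $J\subsetneq\{1,\dots,k\}$, the induction hypothesis and the Markov
property give
\[
Y^J_t:=\int M_t(z_J)\prod_{j\in J}f_j
=\EX\Big[\prod_{j\in J}(A^j-A^j_t)\,\Big|\,\sF_t\Big]
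\]
at all stopping times. By the section theorem $Y^J$ is continuous. Its
supremum has all moments, by Lemma \ref{lem: moments} and Doob's inequality.
Write $Y^{(i)}$ for the process with $J=\{j\ne i\}$. Since
\[
\EX\prod_jA^j=\sum_i\EX\int_0^\infty Y^{(i)}_t\,\ud A^i_t,
\]
we must show that the right side equals $\int M_0(I)\prod f_j$, where
$I=\{z_1,\dots,z_k\}$.

The map $Z_t$ extends by reflection to a conformal map from a decreasing
family of domains onto $\bC\setminus(-\infty,0]$. Hyperbolic distances
increase with $t$, so $Z_t(I)$ is $c$-separated with a fixed $c$. By Koebe's
theorem,
\[
\rho_t(z):=v(Z_t(z))/|g_t'(z)|\asymp\dist(z,\gamma[0,t]\cup(-\infty,0]).
\]
For a bulk point put
$M^0_t(z)=|g_t'(z)|^{2/3}(\im Z_t(z))^{4/3}|Z_t(z)-X_t|^{-2}$. For a wall
point put $M^0_t=M_t$. In both cases $M^0_t\le C\rho_t^{-\Delta}$.

\medskip\noindent\emph{Step 1: domination.}
Let $k\ge2$ and fix $i$. We drop the index $t$. Order the bulk points of
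$I'=I\setminus\{z_i\}$ by decreasing $v(Z)$. Lemma \ref{lem: bound} gives
\begin{equation}\label{eq: domination}
|M(I)|\le C\rho(z_i)^{-\Delta(z_i)}\prod_{j\ne i}m_j,\qquad
|M(I')|\le C\prod_{j\ne i}m_j .
\end{equation}
Here $m_j=\rho^{-1/3}\min(1,Z/|X|)^{1/k}$ for a wall point and
$m_j=\rho^{-2/3}(v(Z)/l_j)^2$ for a bulk point. We claim that
\[
m_j\le C(1+M(z_j)+R_j),\qquad
\int_{\rho(z_j)\le\delta}R_jf_j\,\ud z_j\le C\delta^{2/3},
\]
uniformly in the points that precede $z_j$.

For a wall point with $Z\ge|X|$ we have $m_j\le2M(z_j)$. On $\{Z<|X|\}$ take
$R_j=m_j$ and use $\ud z_j=\rho\,\ud Z/Z$.

For a bulk point, distinguish three cases according to where $l_j$ is
attained.
\begin{itemize}
\item At $0$. The ratio $v(Z)/|Z|$ is at most a constant times the harmonic
measure of the wall. This is $O(\rho^{1/2})$ by Beurling's estimate, so
$m_j\le C$.
\item At $X$. If $|Z-X|/|X|$ is below a small constant, then
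$m_j\le CM(z_j)$, by Lemma \ref{lem: limits}(a) with $I=\emptyset$ and
scaling. Otherwise $|Z|\le C|Z-X|$, and the first case applies.
\item At an earlier point $Z'$. Take $R_j=m_j$. Since
$\ud^2z_j=\rho^2v(Z)^{-2}\ud^2Z$, its integral is at most
$C\delta^{4/3}\int|Z-Z'|^{-2}\ud^2Z$. The last integral runs over
$\{v(Z)\le v(Z'),\ |Z-Z'|\ge c\,v(Z')\}$ and is bounded.
\end{itemize}
This proves the claim. Put $\Theta=1+\sup_t\sum_jY^{\{j\}}_t$, and integrate
over the points in reverse order. We obtain
\begin{equation}\label{eq: integrated}
\int\prod_{j\ne i}m_jf_j\le C\Theta^{k-1}.
\end{equation}
The part of this integral where some $\rho(z_j)\le\delta$ is at most
\begin{equation}\label{eq: small part}
C\Theta^{k-2}\Big(\delta^{2/3}
+\sum_{j\ne i}\int_{\rho\le\delta}(1+M(z))f_j(z)\,\ud z\Big).
\end{equation}

\medskip\noindent\emph{Step 2: optional stopping.}
Divide $\bH$ and the wall into cells $Q$ of a small side $r$. Let $\tau_Q$ be
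the hitting time of the disc of radius $2r$ concentric with $Q$. Put
$\tau(z)=\tau_Q$ for $z\in Q$, and $\tau=\min_j\tau(z_j)$. Up to time $\tau$,
$M_t(I)$ is bounded by Lemma \ref{lem: bound}.

Suppose that a point $z$ is swallowed before $\tau$. As the curve closes the
pocket, $z$ and the last contact are separated from the tip and from infinity
by a half-annulus of growing modulus. So $Z_t(z)/X_t\to0$. If instead nothing
is ever swallowed or approached, all points lie to the left of $\gamma$, and
$\arg(Z_t(z)-X_t)\to\pi$. In both cases Lemma \ref{lem: bound} gives
$M_t(I)\to0$. Hence
\begin{equation}\label{eq: stopping}
M_0(I)=\sum_i\EX\big[M_\tau(I);\ \tau=\tau(z_i)<\infty\big].
\end{equation}

\medskip\noindent\emph{Step 3: factorization.}
Fix $i$. For $z=z_i$ with $s=\tau(z)<\infty$ put
\[
\eps(z)=r^{\Delta(z)}\int\big|M_s(I)1_{\tau=s}-M^0_s(z)M_s(I')\big|
\prod_{j\ne i}f_j .
\]
By (\ref{eq: domination}) and (\ref{eq: integrated}),
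$\eps(z)\le C\Theta^{k-1}$. For $k=1$ the bound is a constant. We claim that
$\sup_z\eps(z)\to0$ almost surely as $r\to0$.

Take $r_n\to0$ and unswallowed points $z^n$ whose times $s_n$ converge to some
$t$. A segment of length $O(r_n)$ in the slit domain joins $z^n$ to the tip.
Beurling's estimate then gives $Z_{s_n}(z^n)-X_{s_n}\to0$. If $z^n$ is a bulk
point, then $X_t<0$. Almost every $I'$ avoids $\gamma$, and then
$\tau=s_n$ for large $n$. If a point of $I'$ is swallowed by time $t$, both
terms tend to zero after multiplication by $r^\Delta$, as in Step 2.
Otherwise, for almost every $I'$, the configuration $Z_t(I')$ satisfies the
hypotheses of Lemma \ref{lem: limits}. So the integrand, multiplied by
$r^\Delta$, tends to zero almost everywhere.

It is also bounded on the set where all $\rho(z_j)>\delta$. By the continuity
of $Y^{\{j\}}$ and Scheff\'e's lemma, $M_{s_n}f_j\to M_tf_j$ in $L^1$. The
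$C\delta$-neighbourhood of $\gamma$ has small area and small length on the
wall. Hence (\ref{eq: small part}) is small with $\delta$, uniformly in $n$.
This proves the claim.

Now integrate (\ref{eq: stopping}) against $\prod f_j$. Factorizing the $i$-th
term makes an error of at most $C\,\EX[r^dN_r\sup\eps]$. This tends to zero by
Lemma \ref{lem: moments}(a) and the Cauchy--Schwarz inequality. It remains to
prove that
\begin{equation}\label{eq: main term}
\EX\sum_Q1_{\tau_Q<\infty}\,Y^{(i)}_{\tau_Q}\int_Qf_iM^0_{\tau_Q}
\longrightarrow\EX\int_0^\infty Y^{(i)}_t\,\ud A^i_t .
\end{equation}

\medskip\noindent\emph{Step 4: the main term.}
On the wall, (F2) gives
$\int_Qf_iM^0_{\tau_Q}=\EX[A^i(Q)\,|\,\sF_{\tau_Q}]$, where $A^i(Q)$ is the
part of $A^i$ in $Q$. Since $\gamma$ is simple, $\tau(\gamma(t))\to t$. So
(\ref{eq: main term}) follows by dominated convergence.

In the bulk, let $\sigma<\sigma'$ be stopping times, and let $\PR^0$ be the
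law of the curve continued after $\sigma$ as an ordinary $\SLE_{8/3}$. Suppose
that $Y^{(i)}$, $1/X$ and the density $D_t$ of $\PR_x$ with respect to $\PR^0$
are bounded on $[\sigma,\sigma']$. Consider the cells with
$\sigma<\tau_Q<\sigma'$ that are at distance at least $\eta$ from
$\gamma[0,\sigma]$. By (F1), their contribution to the left side of
(\ref{eq: main term}) is
$\EX^0\sum D_{\tau_Q}Y^{(i)}_{\tau_Q}A^i(Q)$. By dominated convergence, this
tends to
\[
\EX\int_\sigma^{\sigma'}Y^{(i)}_t\,
1_{\dist(\gamma(t),\gamma[0,\sigma])\ge\eta}\,\ud A^i_t .
\]
The curve is simple, and $X$ stays away from $0$ while the tip is near the
support of $f_i$. Take for $[\sigma,\sigma']$ the successive intervals from
$|X|=2\eta'$ to $|X|=\eta'$, suitably truncated. With probability arbitrarily
close to one, finitely many of them account for all the cells, for all small
$r$. The remainder is small by Lemma \ref{lem: moments}(a). This proves
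(\ref{eq: main term}).
\end{proof}

\begin{corollary}\label{cor: ring}
The image of $\nu$ under $z\mapsto1/\bar z$ has the mixed moment densities
$F^\infty$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem: Markov} and Theorem \ref{thm: Green}. The density
$(V_\sigma-W_\sigma)^{-1}$ equals $|x|$. As $\delta\to0$, we have
$x\to-\infty$, and the map of Lemma \ref{lem: Markov} tends to $1/\bar z$.
Both limits are uniform in the stopped curve. Now use (\ref{eq: F infinity}).
\end{proof}

The contents are atomless, so the diagonals carry no mass. The densities
therefore determine all mixed moments.

\section{The conservation law and the scaling function}\label{sec: law}

\subsection{The conservation law}

Define polynomials $P_N$ by $e^{\tau A-\tau^2B}=\sum_NP_N(A,B)\tau^N$.

\begin{theorem}\label{thm: conservation}
Let $G$ be holomorphic near $\overline\bH$, with
$|G(z)|\le C(1+|z|)^{-4/3}$. Put
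\begin{align*}
\ell_+&=2\int\re G(y)\,\ell(\ud y),&L_+&=a\int|G(z)|^2L(\ud z),\\
\ell_-&=2\int\re\big(\omega G(-y)\big)\,\ell(\ud y),&
L_-&=a\int|G(-\bar z)|^2L(\ud z).
\end{align*}
Then $\nu[P_N(\ell_+,L_+)]+\nu[P_N(\ell_-,L_-)]=0$ for every $N\ge2$.
\end{theorem}
\begin{proof}
We work in the strip of points $s=t+i\theta$ with $0\le\theta\le\pi$. Let
$\sG(s)$ be the complex conjugate of $e^{-2\bar s/3}G(e^{-\bar s})$. This
accounts for the map $z\mapsto1/\bar z$. The function $\sG$ is holomorphic and
is $O(e^{-2|t|/3})$. Define
\[
u(s)=-\frac{\sG(s)}{2\pi}\,U(e^s),\qquad
\bar u(s)=-\frac{\overline{\sG(s)}}{2\pi}\,U(e^{\bar s}),
\]
\[
B^-=\omega\,\bar uu+\bar\omega\,u\bar u,\qquad
B^+=\bar\omega\,\bar uu+\omega\,u\bar u,
\]
\[
H_\theta(t)=(u+\bar u)(t+i\theta)+\frac2{\sqrt3}
\Big(\int_0^\theta B^+(t+i\varphi)\,\ud\varphi
+\int_\theta^\pi B^-(t+i\varphi)\,\ud\varphi\Big).
\]
Let $\mathcal Z_N(\theta)$ be the part with $N$ factors $U$ of
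\[
\sum_n\int_{t_1<\dots<t_n}
\langle H_\theta(t_n)\cdots H_\theta(t_1)\rangle^\infty\,\ud t_1\cdots\ud t_n.
\]
By Corollary \ref{cor: ring} and (\ref{eq: layers}),
$\mathcal Z_N(0)=\nu[P_N(\ell_+,L_+)]$. Negating all arguments of $K^\infty$
changes its sign and turns the combination $B^+$ at $z$ into $B^-$ at
$-\bar z$. Hence $\mathcal Z_N(\pi)=-\nu[P_N(\ell_-,L_-)]$. We show that the
integrals converge absolutely and that $\mathcal Z_N$ is constant.

\medskip\noindent\emph{Convergence and continuity.}
Let $s_1,\dots,s_N\in\bC/2\pi i\mathbb Z$ be the logarithms of the arguments
of the factors $U$. Put $\delta_i=\min(1,\min_{j\ne i}|s_i-s_j|)$. Since
$|y_{N-1}|\le|y_{N-1}y_N|^{1/2}$, (\ref{eq: K bound}) bounds the integrand by
\begin{equation}\label{eq: strip bound}
C\prod_ie^{-|\re s_i|/6}\,\delta_i^{-1/3}.
\end{equation}
Each factor $u$ or $\bar u$ sits at a point of the line $\im s=\theta$, with
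$n=1$ integration variable. Each factor $B^\pm$ sits at a point of the strip,
with $n=2$. Its share of the singular factors is at most $Cd^{-n/3}$. Here $d$
is the distance to the nearest other such point, or to the boundary if $n=2$
and that is nearer, capped at $1$. The nearest neighbour graph has no cycles
of length greater than two. Integrate its leaves first, and in each two-cycle
integrate the point with the larger $n$. This shows that the $5/4$-th power of
(\ref{eq: strip bound}) is integrable, uniformly in $\theta$. So
$\mathcal Z_N$ is well defined and continuous on $[0,\pi]$.

\medskip\noindent\emph{The algebraic identity.}
Let $0<\theta<\pi$, and put $J=i(u-\bar u)(t+i\theta)$. We have
$B^+-B^-=i\sqrt3\,[u,\bar u]$. The Cauchy--Riemann equations therefore give
\[
\partial_\theta H_\theta=\partial_tJ+2i[u,\bar u].
\]
Integrate $\partial_tJ$ between its two neighbours in the ordered product. The
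boundary terms combine into an insertion of $[H_\theta,J]$.

The arc belonging to $B^-(t+i\varphi)$ is $[\varphi,2\pi-\varphi]$, and that
belonging to $B^+(t+i\varphi)$ is $[-\varphi,\varphi]$. For the values of
$\varphi$ that occur in $H_\theta$, these arcs do not contain $\pm\theta$. By
Lemma \ref{lem: exchange},
\[
[H_\theta,J]=[u+\bar u,\,i(u-\bar u)]=-2i[u,\bar u].
\]
The two insertions cancel.

\medskip\noindent\emph{The cutoff.}
To justify this computation, multiply $K^\infty$ by
\[
\prod_{i<j}\chi(|s_i-s_j|/\eps)\prod_i\big(1-\chi(\eps|\re s_i|)\big),
\]
where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$.
This factor is symmetric, so the commutation relations persist. All terms are
now regular and compactly supported. The only new terms come from the failure
of the Cauchy--Riemann equations for the cutoff. Those from its second product
are $O(\eps)$.

Let $\theta$ range over a compact subset of $(0,\pi)$. The distance between
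two factors $u$ is unchanged when both are moved together, so such a pair
gives no new term. The same holds for two factors $\bar u$. The arguments of a
$u$ and a $\bar u$ are far apart. There remain the pairs formed by a point on
the line and a point in the strip, at a distance $d\le2\eps$. They contribute
at most the integral of $Cd^{-1}$ times (\ref{eq: strip bound}) over
$\{d\le2\eps\}$. This tends to zero if the product is integrable.

The product is bounded by a sum of products of powers of distances. By power
counting \cite{Weinberg}, it suffices that the total exponent at each
collision is less than its codimension. Consider a cluster of $n\ge1$ points
on the line and $p$ points in the strip, and put $m=n+2p\ge2$. The codimension
is $m-1$. The exponent is at most $m/3$, plus $1$ if the cluster contains the
distinguished pair. This is less than $m-1$, except possibly for the
distinguished pair alone, where $n=p=1$. In that case only two of the three
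$s_i$ collide, and the exponent is $5/3<2$. A cluster of $p$ points in the
strip has exponent at most $2p/3$. Its codimension is $2p-2$ in the interior,
where $p\ge2$, and $2p-1$ at the boundary.

Letting $\eps\to0$ shows that $\mathcal Z_N$ is constant on $(0,\pi)$, and so
on $[0,\pi]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

Under $\PR^r$, the pair $(\ell,L)$ has the law of $(r^{2/3}\ell,r^{4/3}L)$
under $\PR^1$. So $\EX^r[\ell^2+L]=Cr^{4/3}$. By Lemma \ref{lem: moments}(b)
and H\"older's inequality,
\[
\EX^r\big[(\ell_\circ^2+L_\circ)e^{c(\ell_\circ+L_\circ)}\big]
\le C\min(1,r^{7/6})
\]
for some $c>0$. The right side is integrable against $r^{-2}\ud r$. We may
therefore sum Theorem \ref{thm: conservation} over $N\ge2$. For small $\tau$
this gives
\begin{equation}\label{eq: summed}
\sum_\pm\nu\big[e^{\tau\ell_\pm-\tau^2L_\pm}-1-\tau\ell_\pm\big]=0 .
\end{equation}

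Choose $G(z)=\frac12e^{iu}(1-i\eps z)^{-4/3}$ with $\eps>0$ and
$\pi/2\le u\le5\pi/6$. Put
$\vartheta(y)=\frac43\arctan(\eps y)\in[0,2\pi/3)$. The integrands of
$\ell_+$ and $\ell_-$ are $|1-i\eps y|^{-4/3}$ times $\cos(u+\vartheta)$ and
$\cos(u+\frac{2\pi}3-\vartheta)$, respectively. Both are nonpositive. So the
left side of (\ref{eq: summed}) is also analytic in the sector
$|\arg\tau|<\pi/4$, and it vanishes at $\tau=1$.

Now let $\eps\to0$. The integrands are dominated by
$C\min(\ell^2+L,1+\ell)$, which is $\nu$-integrable by scaling. With
\[
f(\beta)=\nu\big[e^{-\beta\ell-aL/4}-1+\beta\ell\big],\qquad
\Phi(u)=f(-\cos u),
\]
we obtain
\begin{equation}\label{eq: functional}
\Phi(u+2\pi/3)=-\Phi(u),\qquad\pi/2\le u\le5\pi/6 .
\end{equation}

The function $f$ is holomorphic in $\re\beta>0$. There, by scaling,
\[
|f(\beta)|\le C\nu\big[\min(|\beta\ell|^2,|\beta\ell|)+\min(L,1)\big]
\le C(1+|\beta|^{3/2}).
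\]
So $\Phi$ is holomorphic in the strip $\pi/2<\re u<3\pi/2$, and it is
$O(e^{3|\im u|/2})$ there. The strip is wider than $2\pi/3$. Hence
(\ref{eq: functional}) extends $\Phi$ to an entire antiperiodic function with
the same growth. Its Fourier series can contain only $e^{\pm3iu/2}$. Since
$\Phi(2\pi-u)=\Phi(u)$, it is a multiple of $\sin(3u/2)$. In terms of $\beta$,
\begin{equation}\label{eq: free energy}
f(\beta)=C_1(2\beta-1)\sqrt{1+\beta},
\end{equation}
and $C_1>0$ because $f(0)<0$.

Differentiating twice, we get
\[
\nu\big[\ell^2e^{-\beta\ell-aL/4}\big]
=C_2\int_0^\infty e^{-\beta s}s^{-1/2}(1+s)e^{-s}\,\ud s,\qquad
C_2=\frac{3C_1}{2\sqrt\pi}.
\]
Invert the Laplace transform and use scaling. For all $t>0$ and on $s>0$,
\[
\nu\big[e^{-at^2L/4};\ \ell\in\ud s\big]=C_2\,s^{-5/2}(1+ts)e^{-ts}\,\ud s .
\]
If $\Gamma$ is a Gamma variable of shape $3/2$, then
$\EX e^{-y^2/(4\Gamma)}=(1+y)e^{-y}$. This gives the stated density on
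$\{\ell>0\}$. That event contributes
\[
C_2\int_0^\infty s^{-5/2}\big((1+s)e^{-s}-1\big)\,\ud s=-C_1
\]
to $f(0)$, which is all of $f(0)$. Since $L>0$, it follows that
$\nu[\ell=0]=0$. \qed

\section{Discussion and consequences}\label{sec: discussion}

\subsection{The crossover scaling function}

By Theorem \ref{thm: main}, the partition function of a ring of length $L$,
with reward $b$ per unit of contact, is
$\nu[e^{b\ell}\,|\,L]=\Psi(b\sqrt{aL})$, where
\[
\Psi(y)=\frac2{\Gamma(3/4)}\int_0^\infty s^{1/2}e^{-s^2+ys}\,\ud s .
\]
For $b>0$, the free energy per unit length of a long ring is exactly $ab^2/4$.
For $b<0$, the partition function decays like $L^{-3/4}$. This turns the
weight $L^{-7/4}\,\ud L$ of rings at the threshold into $L^{-5/2}\,\ud L$, the
exponent predicted for unadsorbed polygons.

The normalized moments of $\ell$ at fixed length do not involve $a$:
\[
\frac{\nu[\ell^k\,|\,L]}{\nu[\ell\,|\,L]^k}
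=\frac{\Gamma(\frac34+\frac k2)\,\Gamma(\frac34)^{k-1}}{\Gamma(\frac54)^k}.
\]
For $k=2$ the value is $1.3708\ldots$. We expect these numbers to be the
limiting moment ratios of the number of contacts of self-avoiding polygons,
counted up to translation along the wall, at the critical surface fugacity.
This remains a conjecture. It can be tested by enumeration with no fitted
parameter.

\subsection{A coincidence with the Brownian disc}

The law of $L$ given $\ell$ is, up to a constant factor, the law of the area
of a free Brownian disc of perimeter $\ell$ \cite{BM}. We have no geometric
explanation of this. The contents $L$ and $\ell$ are Euclidean, and no random
surface enters the proof.

\section{Conclusions}

We have computed all mixed Green's functions of the critically adsorbed
continuum polymer, and we have shown that they obey a non-local conservation
law. For rings, this law reduces to the functional equation
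(\ref{eq: functional}), whose solution gives the joint distribution of length
and contacts. The corresponding problem for chains with a free end is not
solved here, nor is the convergence of the lattice model.

\appendix

\section{Proof of Lemma \ref{lem: exchange}}\label{app: exchange}

Let $0<\lambda<1$, so that all integrals converge and radii can be merged by
dominated convergence. Suppose that an outer charge $p$ at angle $\theta$ and
an inner charge $p'$ at angle $\theta'$ come to the same circle, with
$|\theta-\theta'|<2\pi$. Then
\begin{equation}\label{eq: phase}
\arg(1-p'/p)=\tfrac12(\theta'-\theta)-\tfrac\pi2\sgn(\theta'-\theta).
\end{equation}

\subsection{A layer that vanishes}

Let $Q$ be the layer with two charges $+1$, at $w=\rho e^{i\theta}$ and
$w'=\rho e^{i\theta'}$, and measure
$ww'|e^{i\theta}-e^{i\theta'}|^\lambda\,\ud\theta\,\ud\theta'$ on the torus.
We claim that
\begin{equation}\label{eq: BRST}
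\langle\,\cdots\,Q\,U(y_n)\cdots U(y_1)\rangle=0
\end{equation}
for arbitrary outer layers. This is a case of Felder's BRST property
\cite{Felder}, and we include the proof.

The left side is holomorphic in $\rho$, and is unchanged when $\rho$ is
rotated. So it is constant between the neighbouring radii. If $n=0$, let
$\rho\to0$. If $n\ge1$, let $\rho$ decrease to $|y_n|$. Let $y_n$ have angle
$\alpha$, let its positive charge have angle $\theta''$, and take
$\theta,\theta',\theta''\in(\alpha,\alpha+2\pi)$. Let $m$ be the number of
$\theta,\theta'$ that are less than $\theta''$.

By (\ref{eq: phase}), the interaction of $Q$ with $U(y_n)$ has the phase
$e^{i\lambda(\theta''-\alpha)}q^{-m}$. The whole integrand is then $q^{-m}$
times a function symmetric in $\theta,\theta',\theta''$. If $Q$ approaches
from the inside instead, the phase is the conjugate one. After multiplying the
measure of $U(y_n)$ by $e^{2i\lambda(\theta''-\alpha)}$, we then get $q^m$
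times the same symmetric function. The latter integral vanishes by induction.
On symmetrizing, the two integrals carry the factors $1+q^{-1}+q^{-2}$ and
$1+q+q^2$. So the former is $q^{-2}$ times the latter, and (\ref{eq: BRST})
follows.

\subsection{The two relations}

Put charges $-1$ at the angles $\alpha$ and $\beta$. Let $T_{mn}$, for
$m+n=2$, be the layer with weight $\varpi$ that has $m$ ordered charges $+1$
in $(\alpha,\beta)$ and $n$ in $(\beta,\alpha+2\pi)$. Then
\[
S:=S(\alpha,\beta)=T_{20},\qquad S':=S(\beta,\alpha+2\pi)=q^2T_{02}.
\]

Consider $U(y')U(y)$. Let $\theta$ be the angle of the positive charge of $y$
and $\theta'$ that of $y'$, both taken in $(\alpha,\alpha+2\pi)$. The
normalizations give a factor $1$ if $\theta'<\beta$ and $q^2$ if
$\theta'>\beta$. By (\ref{eq: phase}), the interaction gives the phase
$q^{(\sgn(\theta-\beta)-\sgn(\theta-\theta'))/2}$. For $U(y)U(y')$ this phase
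is inverted. Therefore
\begin{align*}
U(y')U(y)&=(1+q^{-1})S+(1+q^2)T_{11}+(1+q)S',\\
U(y)U(y')&=(1+q)S+(1+q^2)T_{11}+(1+q^{-1})S'.
\end{align*}
Next, apply (\ref{eq: BRST}) with the two negative charges as the layer just
outside $Q$, and merge the radii. By (\ref{eq: phase}), the result is
$S+qT_{11}+S'=0$. Eliminating $T_{11}$ and $S'$, we find
\begin{equation}\label{eq: general relation}
q^{1/2}U(y')U(y)+q^{-1/2}U(y)U(y')
=\big(2\cos\tfrac{\pi\lambda}2-2\cos\tfrac{3\pi\lambda}2\big)S .
\end{equation}

Finally, let $y''$ lie outside the arc of $S$, and let $\theta''$ be the angle
of its positive charge. If $\theta''$ is outside the arc, the two layers
interact with phase $1$ in either order. Suppose that $\theta''$ is inside the
arc. Its three possible positions relative to the two positive charges of $S$
give the phases $q,1,q^{-1}$ in one order and $q^{-1},1,q$ in the other. The
rest of the integrand is symmetric in the three positive charges. So $S$
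commutes with $U(y'')$.

Both statements continue analytically in $\lambda$. At $\lambda=4/3$ we have
$q^{1/2}=\omega$, and the constant in (\ref{eq: general relation}) is $-3$.
\qed

\section{Proof of Lemma \ref{lem: bound}}\label{app: bound}

We write $v_z=v(z)$.

\subsection*{Step I: separating the radii}

Multiply the arguments in the layer of each $z\in I$ by a complex number
$t_z$, with $|t_z-1|\le\eta v_z/|z|$ and $\eta$ small. By Lemma
\ref{lem: exchange} and the separation, layers still commute when their radii
are equal. So the correlator is holomorphic in $t$ on this polydisc. Put
\[
\delta(t)=\min\Big(1,\ \min_{z\ne z'}
\frac{\big||t_zz|-|t_{z'}z'|\big|}{\max(v_z,v_{z'})}\Big).
\]
The mean of $\log(1/\delta)$ over the distinguished boundary is bounded, and
the logarithm of the modulus of a holomorphic function is plurisubharmonic. It
therefore suffices to prove the lemma at each such $t$ with an additional
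factor $\delta^{-C}$. We fix $t$ and drop it from the notation.

\subsection*{Step II: the absolute integral}

Represent the bulk layers by $S$, and regularize the layer of $z$ with discs
of radius $c\delta v_z$. We call the charges and contours of this layer the
\emph{object} $z$. It is neutral and lies within distance $Cv_z$ of $z$. Its
distance from another object $z'$ is at least $c\delta|z-z'|$.

By neutrality, the interaction of two objects is at most $C\delta^{-C}$. The
factors $h(w)/h(y)$ within an object are bounded, because $|z-x|\ge v_z$. The
measure of the layer (\ref{eq: layers}) has total variation at most
$C\delta^{-C}v_z^{-\Delta(z)}$. So the integral of the absolute value of the
integrand is at most
\begin{equation}\label{eq: crude}
C\delta^{-C}\prod_zv_z^{-\Delta(z)}.
\end{equation}

\subsection*{Step III: a family of annuli}

Let $\Lambda$ be a large multiple of $1/\delta$. Around each $z_j$, take the
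radii in $[\Lambda v_{z_j},\,l_j/\Lambda]$ that are not within a factor
$\Lambda$ of any $|z-z_j|$, $z\in I$. Around $0$, take the radii in
$[\Lambda\min_I|z|,\,|x|/\Lambda]$ that are not within a factor $\Lambda$ of
any $|z|$, $z\in I$. These radii form a bounded number of annuli $A$. Denote
their centres by $c_A$ and their radii by $s_A<R_A$.

The annuli are disjoint. Indeed, those around $z_j$ lie within distance
$l_j/\Lambda$ of $z_j$, and so inside the bands excluded for $0$ and for the
earlier centres. Each object is either within distance $s_A/10$ of $c_A$ or
beyond distance $10R_A$. The point $x$ is always outside, and so is $0$ when
$c_A\ne0$. Finally,
\begin{equation}\label{eq: moduli}
\prod_{c_A=z_j}\frac{s_A}{R_A}\le\Lambda^C\,\frac{v_{z_j}}{l_j},\qquad
\prod_{c_A=0}\frac{s_A}{R_A}\le
\Lambda^C\min\Big(1,\min_I\frac{|z|}{|x|}\Big).
\end{equation}

\subsection*{Step IV: the Schwarz lemma}

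For each annulus, starting from the innermost ones, dilate everything inside
$A$ about $c_A$ by a factor $\tau_A$ with $|\tau_A|\le R_A/s_A$. Remove the
resulting overall power of $\tau_A$ from the integral. The integrand then
changes only through the interaction of the neutral inside with the outside.
This interaction is holomorphic in $\tau_A$, also at $0$, and is bounded above
and below. So the integral is a holomorphic function $\Xi(\tau)$ on the
polydisc, and it is bounded by a constant times (\ref{eq: crude}).

If $c_A=0$, the value of $\Xi$ at $\tau_A=0$ has as a factor the correlator of
the inside objects with $h=1$. When the inner parameters are near $1$, this
vanishes by Lemmas \ref{lem: vanishing} and \ref{lem: exchange}. By
analyticity it vanishes identically.

If $c_A\ne0$, let $\Omega_A$ be the product of the pair factors of the inside
charges. The first two Taylor coefficients of $\Xi$ in $\tau_A$ have as
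factors
\[
\int\Omega_A\qquad\text{and}\qquad\int\Omega_A\sum_pe_pp .
\]
Consider $\int\Omega_A\prod_p(p-\xi)^{-2e_p/3}$ as a function of $\xi$ outside
$A$. At $\xi=0$ it is the correlator of the inside objects with $h=1$. That
correlator vanishes for all nearby positions of the objects, so the function
vanishes for $\xi$ near $0$, and hence for all $\xi$. Its expansion at
$\xi=\infty$ shows that both integrals above are zero.

Thus $\Xi$ is divisible by $\prod_{c_A=0}\tau_A\prod_{c_A\ne0}\tau_A^2$. The
maximum principle and (\ref{eq: moduli}) give the required bound at
$\tau_A=1$. \qed

\section{Proof of Lemma \ref{lem: moments}}\label{app: moments}

Call a family of nonnegative variables \emph{exponentially bounded} if
$\sup\EX e^{cX}<\infty$ for some $c>0$. We use Khas'minskii's lemma in the
following form. Adapted increasing processes have exponentially bounded final
values if their jumps and their conditional expected future increases are
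uniformly bounded.

\subsection{A recursion}

Suppose that $X_0$ is exponentially bounded and $\sup_n\EX X_n<\infty$.
Suppose also that $X_{n+1}$ is stochastically at most $2^{-2/3}(X_n'+X_n'')$,
with two independent copies of $X_n$. Then $(X_n)$ is exponentially bounded.

Indeed, put $m_k=\sup_n\EX X_n^k/k!$. For $k\ge2$ we have
$2^{1-2k/3}\le2^{-1/3}$, so
\[
m_k\le C^k+5\sum_{0<j<k}m_jm_{k-j}.
\]
Comparison with the solution of the corresponding quadratic equation for
generating functions shows that $m_k$ grows at most geometrically.

\subsection{The Brownian frontier}

The frontier of a path is the boundary of the unbounded component of its
complement. It is contained in the union of the frontiers of its pieces. Let
$B$ be a planar Brownian motion. Let $X_n$ be $2^{-2n/3}$ times the number of
discs of radius $2^{-n/2}$ needed to cover the frontier of $B[0,1]$. Cutting
at time $1/2$ gives the recursion above.

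Two Brownian motions started in the unit disc and run for time $t$ fail to
disconnect it from infinity with probability $O(t^{-1/3})$
\cite{Lawler,LSW-frontier}. So the $j$-th of $2^n$ equal time intervals
contributes $O(\min(j,2^n+1-j)^{-1/3})$ discs on average. Hence $\EX X_n$ is
bounded, and $(X_n)$ is exponentially bounded.

The same holds for the supremum over $t\le1$ of the quantity defined from
$B[0,t]$. To see this, split $[0,t]$ into dyadic intervals, at most one of
each generation $m\le n$, and a remainder inside an interval of generation
$n$. The largest contribution of generation $m$ has exponential Orlicz norm
$O((m+1)2^{-2m/3})$, which is summable. Exit times from discs have exponential
tails, so the bound also holds for $B$ stopped on leaving the unit disc.

\subsection{The length}

Map $\bH$ to the unit disc by $(1+iz)/(1-iz)$. By (F3), the upper strand lies
on the frontier of an excursion $e_0$. Take an independent Poisson cloud of
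excursions from $[0,r]$ to itself, and delete those that meet the upper
strand. By the restriction property of the excursion measure, the lower strand
is the upper boundary of what remains. So inside the disc, the ring is covered
by the frontiers of $e_0$ and of the excursions of the cloud.

Consider a Brownian motion from a point $p$ of the closed disc, conditioned to
exit at $p'$. Cut it each time it has moved by half of the distance $\delta_i$
from the previous cut to the circle. (If $p$ is on the circle, start from a
small positive distance.) By Harnack's inequality, each piece has a bounded
density with respect to a stopped Brownian motion. The formulas for the
Green's function and the Poisson kernel show that the expected number of cuts
with $\delta_i\asymp s$ is $O(\min(1,|p-p'|^2/s^2))$. Therefore
\[
\EX\sum_i\delta_i^{4/3}\le C|p-p'|^{4/3},
\]
and this sum is exponentially bounded by Khas'minskii's lemma.

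Let $K$ be compact in the open disc, and let $\eps$ be small in terms of $K$.
Let $Y$ be $\eps^{4/3}$ times the number of $\eps$-discs needed to cover the
part of the frontier in $K$. By the previous subsection,
$Y\le\sum\delta_i^{4/3}Y_i$, where the $Y_i$ are exponentially bounded given
the past. So $Y$ is exponentially bounded, uniformly in $K,\eps,p,p'$, and
$\EX Y\le C|p-p'|^{4/3}$. H\"older's inequality then gives
$\EX[e^{cY}-1]\le C|p-p'|^{7/6}$ for small $c$.

The endpoints of the cloud have intensity $C|p-p'|^{-2}|\ud p||\ud p'|$. By
the exponential formula for Poisson processes, the sum of $Y$ over the cloud
is exponentially bounded. Its mean is $O(r^{4/3})$. Fatou's lemma now shows
that $L_\circ$ is exponentially bounded and that $\EX^rL_\circ\le Cr^{4/3}$.
Rescaling and letting $r\to0$ gives $\EX^1L<\infty$.

\subsection{The contacts}

Over a dyadic arc $J$ of the circle with $|J|\le1$, place the box
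$\{e^{i\theta-s}:e^{i\theta}\in J,\ 0\le s\le|J|\}$. Suppose that $J$ lies in
the wall. The excursions of the cloud that stay in this box have as their
upper boundary an $\SLE_{8/3}(-4/3)$ in the box. Let $X^J_n$ be $2^{-2n/3}$
times the number of boxes of side $2^{-n}|J|$ over $J$ that this curve meets.
The law of $X^J_n$ does not depend on $J$, and its mean is bounded by (F2).

Removing excursions can only increase the number of boxes met. Keeping only
those inside the two boxes of half the size gives the recursion. So the
$X^J_n$ are exponentially bounded.

Let $T=\sum|J|^{2/3}$, summed over all boxes that $e_0$ meets. From any
starting point, the expected number of boxes of a given size that the
conditioned motion meets is bounded. So $T$ is exponentially bounded by
Khas'minskii's lemma. Consider the maximal arcs $J$ in the wall whose boxes
$e_0$ avoids. They satisfy $\sum|J|^{2/3}\le2T+C$, and no excursion in their
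boxes is deleted.

If the lower strand meets $N$ boxes of side $\eps$, it follows that
\[
\eps^{2/3}N\le T+\sum_J|J|^{2/3}X^J_{\log_2(|J|/\eps)},
\]
where the sum is over the maximal arcs with $|J|\ge\eps$. Given $e_0$, the
terms of the sum are independent. Hence $\eps^{2/3}N$ is exponentially
bounded, and by Fatou's lemma so is $\ell_\circ$. Under $\PR^1$ we have
$\ell\le C\ell_\circ$. This proves (b).

For $x=0$, the curve is the boundary of the full cloud. The same estimates,
with $e_0$ replaced by its endpoints, prove (a). For $x<0$, Lemma
\ref{lem: Markov} and scaling realize $\PR_x$ as the conditional law of a
conformal image of part of the ring. On an event of positive measure, the map
has bounded distortion near $K$. So the covering bounds for the ring prove (a)
in this case too. \qed

\end{document}
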